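\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[english]{babel}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{st}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A Vassiliev--Kontsevich theorem\\ for weight systems on permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.~Kazarian, E.~Krasilnikov, S.~Lando, and M.~Shapiro extended the $4$-term
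relations from chord diagrams to arbitrary permutations and asked which
geometric objects the new relations describe. We give an answer: knots in the
complement of a movable split union of planar flowers, a cycle of length~$k$
corresponding to a flower with $k$ petals. We prove that the symbols of finite
order invariants of such knots satisfy the generalized Vassiliev relations, and
that every solution of these relations is a symbol. If all the cycles are
realized by flowers, then this holds with coefficients in an arbitrary abelian
group, and the invariant is given by an explicit formula.
\end{abstract}

{\bf Keywords:} weight system, permutation, generalized Vassiliev relations,
finite order invariant, Kontsevich integral, ribbon category

\section{Notation}

\subsection{Objects}

\begin{tabular}{cp{0.78\textwidth}}
$\lambda$ & a partition $(k_1,\dots,k_r)$ of a number $m$\\
$X$ & a bouquet of $r$ flowers with $k_1,\dots,k_r$ petals\\
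$X_\lambda$, $G_\lambda$ & the standard bouquet and the group of symmetries of its set of petals\\
$\Delta_y$ & a disc spanning a petal $y$\\
$K$ & an oriented framed knot in the complement of $X$, possibly singular\\
$D$ & a diagram; $D(K)$ is the diagram of a singular knot\\
$x$, $e$ & a leg and an edge of a diagram\\
$\partial_{x,e}D$ & the left-hand side of a generalized Vassiliev relation\\
\end{tabular}

\subsection{Spaces}

\begin{tabular}{cp{0.78\textwidth}}
$\cV_n(\lambda)$ & complex-valued invariants of order at most $n$\\
$\cA_n(\lambda)$ & diagrams with $n$ legs modulo the generalized Vassiliev relations\\
$\cD$ & the category of diagrams on oriented $1$-manifolds\\
\end{tabular}

\subsection{Mappings}

\begin{tabular}{cp{0.78\textwidth}}
$w$ & a weight system\\
$t_{V,W}$ & the infinitesimal braiding in $\cD$\\
$\tau^i$ & the natural transformation associated to the $i$th flower\\
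$F$ & the Reshetikhin--Turaev functor\\
$Z=\sum Z_n$ & the universal invariant, $Z_n(X,K)\in\cA_n(\lambda)$\\
\end{tabular}

\section{Introduction}

This paper solves a problem posed in~\cite{KKLS}: to find geometric objects
standing behind weight systems on permutations (Theorem~\ref{MainThm} and
Corollary~\ref{MainCor} below).

The $4$-term relations for chord diagrams owe their importance to two theorems.
Vassiliev~\cite{V} showed that they are satisfied by the symbol of every knot
invariant of finite order, and Kontsevich~\cite{Ko} showed that there are no
other conditions. A chord diagram is an involution without fixed points, and the
weight systems of the classical Lie algebras extend to all
permutations~\cite{KL,Y,KY}. These extensions were introduced as a means of
computation, but they have a rich structure of their own. For instance, the average
value of the universal $\gl$-weight system was found by Zaitsev~\cite{Z} with the
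help of its quantum analogue. In~\cite{KKLS}, the $4$-term relations themselves
were extended to permutations, and the $\gl$- and $\so$-weight systems were shown
to satisfy them. The topological half of the theory has been missing: it was not
known what the generalized weight systems are the symbols of.

We show that they are the symbols of invariants of pairs $(X,K)$ in $S^3$. Here
$K$ is a knot, and $X$ is a \emph{bouquet}, that is, a split union of
\emph{flowers}. A flower is a small disc with $k$ loops, its \emph{petals},
attached to it in the plane. The bouquet moves by isotopies only, while the
knot may degenerate by meeting itself or a petal. The order of a singular knot is the
number of its singular parameter values. A singular knot meeting each petal once
defines a permutation of these values: double points give
transpositions, and a flower with $k$ petals gives a cycle of length~$k$.

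The main result of the paper is the isomorphism
\begin{equation}\label{MainMain}
\cV_n(\lambda)/\cV_{n-1}(\lambda)\ \cong\ \cA_n(\lambda)^*
\end{equation}
between invariants of order $n$ and solutions of the generalized Vassiliev
relations. Here $\lambda$ lists the numbers of petals. For the empty bouquet,
this is the theorem of Vassiliev and Kontsevich for framed knots. In general, the
right-hand side contains as a direct summand the space of generalized weight
systems on permutations of the corresponding cycle type. Thus \emph{every}
generalized weight system is a symbol, whether or not it comes from a Lie algebra.

Transpositions can also be realized by flowers with two petals. For this
realization we need neither an associator nor division by integers
(Theorem~\ref{IntThm}). In particular, every ordinary weight system with values in
an arbitrary abelian group is the symbol of an explicit topological invariant.
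We make no claim about the open problems on knots in $S^3$ itself, such as the
growth of the number of weight systems or the detection of orientation.

The proof rests on several known tools. We use the combinatorial construction of
the Kontsevich integral due to Drinfeld, Cartier, Le--Murakami, and
Kassel--Turaev~\cite{Dr,Ca,LM,KT}. Kontsevich integrals for links in a fixed
thickened surface or handlebody were constructed in~\cite{AMR,HM}; there the
ambient manifold contains no essential spheres, and the relations with
long cycles do not arise. The idea of treating an encircling loop as a natural
transformation is standard in quantum topology, and we use bottom tangles in the
manner of~\cite{H}. The chord-free part of our invariant is a quotient of the Magnus
expansion, as in Milnor's link invariants~\cite{Mi}. On the fundamental group,
moving one flower through a petal of another is a partial conjugation of a free
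product~\cite{FR}. The new point is that the generalized Vassiliev relations are
exactly what is needed for invariance under such motions.

The paper is organized as follows. Section~\ref{s-op} sketches the argument.
Section~\ref{s-pre} contains the definitions and the statements. In
Section~\ref{s-symb} we derive the generalized Vassiliev relations from topology.
The universal invariant is constructed in Section~\ref{s-univ}. In
Section~\ref{s-calc} we evaluate it on singular knots, finish the proofs, and
discuss examples.

\section{Outline of the proof}\label{s-op}

To obtain the relations, we enclose a flower, or a double point, in a small ball
and sweep an arc of the knot, or of a petal of another flower, over the boundary
sphere. The arc crosses each strand entering or leaving the ball once and returns
to its initial position. The sum of the resulting jumps of an invariant is a
generalized Vassiliev relation.

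For the converse, we consider diagrams on arbitrary oriented $1$-manifolds. They form a
symmetric category in which the generalized Vassiliev relations have a simple
meaning: \emph{every edge is a natural transformation}. Ordinary chords therefore define an
infinitesimal braiding, and a Drinfeld associator makes the category a ribbon one.
We span the petals by discs and replace each flower by a coupon acting on the strands
that pierce them. Then we prove that
\begin{itemize}
\item the value $Z$ of the resulting ribbon graph does not depend on the discs;
\item on a singular knot of order $n$, the series $Z$ has no terms of order less than $n$;
\item its term of order $n$ is the diagram of the singular knot, up to diagrams with more chords.
\end{itemize}
These statements imply~(\ref{MainMain}).

\section{Preliminaries}\label{s-pre}

\subsection{Generalized Vassiliev relations}

Represent a permutation of $n$ elements by $n$ points on an oriented line. The
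points are called \emph{legs}, and the cycles of the permutation are called
\emph{edges}. For such a diagram $D$, a leg $x$, and an edge $e$, set
\begin{equation}\label{e-rel}
\partial_{x,e}D=\sum_{u\in e,\ u\ne x}\bigl(D_{x\to u^-}-D_{x\to u^+}\bigr),
\end{equation}
where $D_{x\to u^-}$ (respectively, $D_{x\to u^+}$) is obtained from $D$ by moving $x$ to the
position immediately before (respectively, after) $u$. The leg $x$ is said to be \emph{free}.

\begin{defn}\cite{KKLS}
A \emph{generalized weight system} is a function on permutations whose linear
extension vanishes on all the elements $\partial_{x,e}D$.
\end{defn}

The relations with $x\in e$ and $x\notin e$ are called in~\cite{KKLS} the
one-hyper-arc and the two-hyper-arc relations. If $x\notin e$ and both edges
have two legs, then we get the $4$-term relation.

The sum $\sum_e\partial_{x,e}D$ telescopes to the difference of the two diagrams
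in which $x$ is the first and the last leg. Hence a function is a generalized weight
system if and only if it is invariant under cyclic shifts and satisfies the
relations with $x\notin e$. From now on we draw diagrams on an oriented circle and
impose only these relations.

\subsection{Bouquets and statement of the main theorem}

The \emph{standard flower} with $k\ge1$ petals lies in the oriented plane
$\BR^2\subset S^3$. It consists of a round disc, the \emph{core}, and $k$
arcs, the \emph{petals}, attached to the core from outside like the petals of a
daisy. Each petal, together with an arc of the boundary of the core, bounds a disc outside the
core, and these $k$ discs are disjoint. The orientation of the plane orients the core, the discs,
and the petals, and orders the petals cyclically.

For $\lambda=(k_1,\dots,k_r)$, let $X_\lambda$ be the union of standard flowers with
$k_1,\dots,k_r$ petals placed far apart in the plane. Let $G_\lambda$ be the group
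of those permutations of the petals that respect the partition into flowers and the
cyclic orders. Each of its elements is induced by an isotopy taking $X_\lambda$ to
itself.

\begin{defn}
A \emph{bouquet} of type $\lambda$ is the image of $X_\lambda$ under an ambient isotopy of
$S^3$, with the induced orientations of the cores and the petals. An \emph{invariant} is a
function of pairs $(X,K)$, where $X$ is a bouquet of type $\lambda$ and
$K\subset S^3\setminus X$ is an oriented framed knot, that is preserved by ambient
isotopies of the pair.
\end{defn}

Note that $S^3\setminus X$ is a connected sum of open handlebodies of genera $k_1,\dots,k_r$.
A \emph{marking} of $X$ is a bijection between its petals and those of $X_\lambda$
respecting the flowers and the cyclic orders. The group $G_\lambda$ acts on markings freely and
transitively.

We allow $K$ to have finitely many distinct singular points of three kinds. Each of them has a
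positive and a negative resolution.
\begin{itemize}
\item A \emph{double point} is a transversal self-intersection outside $X$, resolved as usual.
\item A \emph{petal point} is a point where $K$ meets the interior of a petal without being tangent to
it. The positive resolution is the one having the larger linking number with the
oriented circle formed by the petal and the corresponding arc of the core.
\item A \emph{twist point} is a marked regular point. The positive resolution adds a full twist to the
framing, and the negative one changes nothing.
\end{itemize}
Twist points are the usual technical device for framed knots, cf.~\cite[Chapter~3]{CDM}.
An invariant is extended to singular knots by taking the alternating sum over all
resolutions.

\begin{defn}
The \emph{order} of a singular knot with $a$ double and twist points and $b$
petal points is $2a+b$. An invariant has \emph{order at most $n$} if it vanishes on all
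singular knots of order greater than $n$. The space of complex-valued invariants of
order at most $n$ is denoted by $\cV_n(\lambda)$.
\end{defn}

\begin{defn}
A \emph{$\lambda$-diagram} of order $n$ is an oriented circle with $n$ legs. Some of
the legs are split into pairs, called \emph{chords}, and each of the others is labelled by a
petal of $X_\lambda$; a petal may label any number of legs. The \emph{edges}
are the chords and the flowers, the legs of a flower being those labelled by its petals.
The space $\cA_n(\lambda)$ is spanned over $\BC$ by $\lambda$-diagrams of order $n$, modulo the relations
$$
\partial_{x,e}D=0\quad(x\notin e),\qquad gD=D\quad(g\in G_\lambda).
$$
\end{defn}

A singular knot $K$ of order $n$ without twist points has a diagram $D(K)$ of order $n$,
defined up to the action of $G_\lambda$. Its legs are the singular parameter values.
The \emph{symbol} of an invariant $f$ of order at most $n$ is the function
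$D(K)\mapsto f(X,K)$.

\begin{thm}\label{MainThm}\it
For all $\lambda$ and $n$, the symbol is well defined and induces an isomorphism
$$\cV_n(\lambda)/\cV_{n-1}(\lambda)\cong\cA_n(\lambda)^*.$$
\end{thm}

Call a $\lambda$-diagram \emph{simple} if each petal labels exactly one leg. The
cyclic order of the petals makes the legs of each flower into a cycle. Suppose
that $\lambda\vdash m$ has no part equal to~$2$. Then the $G_\lambda$-orbits of simple diagrams with
$d$ chords are precisely the permutations of $m+2d$ elements of cycle type
$\lambda\cup2^d$, up to cyclic shifts. Moreover, the relations among them are those
of~\cite{KKLS}. No relation contains both simple and nonsimple diagrams, so a
generalized weight system extends by zero to an element of $\cA_{m+2d}(\lambda)^*$. Every
cycle type has the form $\lambda\cup 2^d$, and we obtain the following answer to the question of~\cite{KKLS}.

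\begin{cor}\label{MainCor}\it
A complex-valued function on permutations of $n$ elements of cycle type $\lambda\cup2^d$,
where $\lambda$ has no part equal to $2$, is a generalized weight system if and only if it
is the restriction to simple diagrams of the symbol of an invariant in $\cV_n(\lambda)$.
\end{cor}

To state the second theorem, we need spanning discs. A \emph{disc system} for $X$ is a choice, for
each petal $y$, of a disc $\Delta_y$ bounded by $y$ and the corresponding arc of the core, such
that the cores and these discs together form $r$ disjoint smoothly embedded discs with corners. We call the latter
\emph{plates}; they are oriented by the cores. Disc systems exist since $X_\lambda$ has one.
If $K$ is transversal to the discs, then each point $p\in K\cap\Delta_y$ has a sign
$\eta(p)=\pm1$. A tuple $\mathbf p=(p_y)$, $p_y\in K\cap\Delta_y$, of one point for each petal defines a simple
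diagram without chords, that is, a permutation $\alpha(\mathbf p)$ of cycle type $\lambda$.

\begin{thm}\label{IntThm}\it
Let $\lambda$ be any partition of $m$, parts equal to $2$ being allowed. Let $w$ be a
function on permutations of cycle type $\lambda$ with values in an abelian group.
Then $w$ is the restriction of the symbol of an invariant of order at most $m$, with values in the same group,
if and only if it is a generalized weight system. In this case one can take
\begin{equation}\label{e-int}
f_w(X,K)=\sum_{\mathbf p}\Bigl(\prod_y\eta(p_y)\Bigr)\,w(\alpha(\mathbf p)).
\end{equation}
\end{thm}

Both theorems are proved in Section~\ref{s-calc}.

\subsection{Ribbon categories}

Let $\mathcal S$ be a strict symmetric $\BC$-linear tensor category with duals and with symmetry
$\sigma$. An \emph{infinitesimal braiding} is a family of endomorphisms $t_{V,W}$ of $V\otimes W$
that is natural in $V$ and $W$ and satisfies
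$$
\sigma\, t_{V,W}=t_{W,V}\,\sigma,\qquad t_{U,V\otimes W}=t_{U,V}+t_{U,W},
$$
each term of the last sum acting on the indicated factors of $U\otimes V\otimes W$.

\begin{st}[\cite{Dr,Ca}; see {\cite[Section XX.6]{Ka}} and \cite{KT}]\label{DC}
The category $\mathcal S[[h]]$, with its composition and tensor product unchanged, is a ribbon
category with braiding $\sigma e^{ht/2}$ and associativity constraint
$\Phi(ht_{U,V},ht_{V,W})$, where $\Phi$ is the Knizhnik--Zamolodchikov associator. The twist
and the duality morphisms of an object $V$ differ from the undeformed ones by endomorphisms
$\id+O(h)$ of $V$ or its dual, obtained from $t$ by universal formulas.
\end{st}

We also use the theorem of Reshetikhin and Turaev~\cite{RT}. Given a ribbon category,
consider ribbon graphs in $\BR^2\times[0,1]$ whose strands are coloured by objects and whose
coupons are coloured by morphisms. There is an isotopy invariant tensor functor $F$ from such graphs to the
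category. It sends crossings, twists, cups and caps to the structure morphisms, and a coupon to its colour. Since our
category is not strict, the boundary words carry parentheses, and associativity
constraints are inserted wherever necessary. For closed graphs, $F$ is invariant under isotopy in $S^3$.

\section{Symbols of finite order invariants}\label{s-symb}

In this section $f$ is an invariant of order at most $n$ with values in any abelian group.

\begin{lemma}\label{l-symb}
If $K$ has order $n$ and no twist points, then $f(X,K)$ depends only on the
$G_\lambda$-orbit of $D(K)$.
\end{lemma}

\begin{proof}
Since all markings are induced by isotopies, it suffices to compare two singular knots having the same
diagram with respect to the standard bouquet. The value of $f$ is preserved by crossing changes of $K$
with itself or with a petal, and by changes of framing. Indeed, the jump is the
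value of $f$ on a singular knot of order $n+1$ or $n+2$.

Next, two neighbouring singular points on one petal can be interchanged. In local coordinates, let the petal be
the third axis, and let the two strands be
$$
A_c=\{(s,0,c)\mid s\in\BR\},\qquad B=\{(0,s,0)\mid s\in\BR\}.
$$
The resolutions of the petal point on $A_c$ are the lines $\{(s,\pm\varepsilon,c)\}$.
As $c$ passes through zero, each of them crosses $B$ at a double point lying off the petal. At
that moment the singular knot has order $(n-1)+2>n$. Therefore, $f$ does not jump.

We can thus assume that the singular points of the two knots follow in the same order along
each petal. An isotopy preserving $X$ then makes the knots coincide near their singular
points. The remaining arcs lie in the complement of small balls around the
singular points and the cores. This complement is simply connected, so the arcs are homotopic with fixed ends.
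A generic homotopy involves only crossing changes of the two kinds above.
Finally, we adjust the framing.
\end{proof}

\begin{st}\label{p-rel}
The symbol of $f$ vanishes on $\partial_{x,e}D$ for $x\notin e$.
\end{st}

\begin{proof}
If $x$ is labelled by a petal $y$, remove $x$ from $D$. If $x$ is an end of a chord, remove
this chord, remembering the position $x'$ of its other end. Let $\ell$ be the number of legs
of $e$. Realize the remaining diagram by a singular knot $K$ for which there is a ball $B$ with the
following properties. It contains the flower or the double point $e$, it meets no other flower,
and it meets $K$ in $\ell$ short arcs, each containing one leg of $e$ and no other singular parameter value.

Let $\gamma$ be a short nonsingular arc of the petal $y$ in the first case, and a short arc of $K$ at $x'$ in the
second. It lies outside $B$ since $x\notin e$. By an isotopy of the pair, pull $\gamma$ to
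the sphere $\partial B$. Now keep the ends of $\gamma$ fixed and rotate it once around
the sphere, so that it sweeps out $\partial B$ and comes back. During this motion the bouquet undergoes an isotopy. The arc
crosses $K$ exactly $2\ell$ times, once at each point of $K\cap\partial B$.

The $\ell$ points where $K$ enters $B$ give crossings of one sign, and the $\ell$ points where it
leaves $B$ give crossings of the opposite sign. In particular, the self-linking number of each resolution of $K$, and
hence the framing, is the same at the end as at the beginning. The sum of the $2\ell$ jumps of $f$
is therefore zero.

At the entry point of the arc containing a leg $u$, the singular knot has the diagram
$D_{x\to u^-}$. At the exit point it has the diagram $D_{x\to u^+}$. Thus the sum of the jumps is,
up to sign, the value of the symbol on $\partial_{x,e}D$.
\end{proof}

\begin{lemma}\label{l-ker}
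A complex-valued invariant of order at most $n$ with zero symbol has order at most $n-1$.
\end{lemma}

\begin{proof}
It remains to consider singular knots of order $n$ with twist points. Replace a
twist point by a small curl with a double point. The framings of the two resolutions of this
double point differ by $2$. Consequently, the new value of $f$ is the sum of two values with a twist point in place of the curl.
Their framings differ by $1$, so they are equal. We see that the replacement doubles the value of $f$. After all
twist points are replaced, the value is a value of the symbol.
\end{proof}

\section{The universal invariant}\label{s-univ}

\subsection{The category of diagrams}

Fix $\lambda$. The objects of the category $\cD$ are finite sequences of signs. A \emph{diagram}
from $V$ to $W$ is an abstract compact oriented $1$-manifold whose boundary is identified with $V$ and $W$
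as for oriented tangles. It carries finitely many legs, each of which is either an end of a chord or is
labelled by a petal of $X_\lambda$. Edges and order are defined as before. The
\emph{support} of a diagram is the set of flowers having at least one leg in it.

Morphisms are series of diagrams, with finitely many terms of each order, modulo the relations
$\partial_{x,e}D=0$, $x\notin e$. At this stage we do not divide by $G_\lambda$. For diagrams with
disjoint supports, composition is gluing and tensor product is disjoint union.
\emph{If the supports intersect, then both products are set equal to zero.} By this convention,
a nonzero product never adds legs to an existing edge. Hence the relations form a tensor
ideal, and $\cD$ is a strict symmetric tensor category with duals.

Let $V=(\eta_1,\dots,\eta_s)$. To \emph{put a leg on $V$} means to take the sum over $j$ of the diagrams
with this leg on the $j$th strand, with coefficients $\eta_j$.

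\begin{lemma}\label{l-slide}
Suppose that a diagram $E\colon V\to W$ is a part of a larger diagram and contains all the legs of every
edge that it meets. Let $x$ be a leg of an edge not meeting $E$. Then putting $x$ on $V$ and
putting $x$ on $W$ give the same morphism.
\end{lemma}

\begin{proof}
The difference is the sum, over the arcs of $E$, of the diagram with $x$ at the
initial point of the arc minus the diagram with $x$ at its terminal point. For each arc, this is the
telescoping sum of $D_{x\to u^-}-D_{x\to u^+}$ over its legs $u$. The same sum over a closed
component of $E$ is zero. Grouping all these terms by edges, we get $\sum_e\partial_{x,e}D=0$, where $e$
runs over the edges meeting $E$.
\end{proof}

Define $t_{V,W}$ as a chord with one end put on $V$ and the other on $W$. It is symmetric and additive by
definition, and natural by Lemma~\ref{l-slide}. So Proposition~\ref{DC} applies.
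Each power of $h$ comes with one chord, and we set $h=1$.

Number the petals of the $i$th flower of $X_\lambda$ as $y_1,\dots,y_k$, following their cyclic order.
For objects $V_1,\dots,V_k$ and nonnegative integers $\mu_1,\dots,\mu_k$, let $\tau^i_\mu$ be the identity of
$V_1\otimes\dots\otimes V_k$ with $\mu_a$ legs labelled by $y_a$ put successively on $V_a$, for each $a$.
Set
\begin{equation}\label{e-tau}
\tau^i_{V_1,\dots,V_k}=\sum_{\mu_1,\dots,\mu_k\ge0}\frac{\tau^i_\mu}{\mu_1!\cdots\mu_k!}.
\end{equation}
In the deformed category, the factors $V_a$ are multiplied with a fixed arrangement of parentheses, say from left to right.
By the multinomial formula, $\tau^i$ places on each strand of $V_a$ having sign $\eta$ the series
\begin{equation}\label{e-exp}
\sum_{s\ge0}\frac{\eta^s}{s!}\,(\text{$s$ consecutive legs labelled by $y_a$}).
\end{equation}

\begin{lemma}\label{l-nat}
The transformation $\tau^i$ is natural in each $V_a$. That is, for any morphism $E\colon V_a\to W$,
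$$
(\id\otimes E\otimes\id)\circ\tau^i_{\dots,V_a,\dots}=\tau^i_{\dots,W,\dots}\circ(\id\otimes E\otimes\id).
$$
\end{lemma}

\begin{proof}
We can assume that $E$ is a diagram. If its support contains the $i$th flower, then only the term $\mu=0$
contributes on either side. Otherwise, move the $\mu_a$ legs through $E$ one at a time by Lemma~\ref{l-slide}.
\end{proof}

\subsection{Construction of the invariant}

Choose a marking of $X$ and a disc system transversal to $K$. Consider the plate of the $i$th flower.
Identify its neighbourhood, preserving orientations, with a neighbourhood of a fixed model: a horizontal comb whose
back is the core and whose teeth, from left to right, are $\Delta_{y_1},\dots,\Delta_{y_k}$.
Such an identification is unique up to isotopy through identifications of the same kind.

The knot crosses the plate only in the teeth. Inside each tooth, arrange the intersection points on the
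line running from left to right through the teeth, with their framings along this line. The signs of the points in
$\Delta_{y_a}$ form an object $V_a$. Replace the thickened plate by a coupon coloured by
$\tau^i_{V_1,\dots,V_k}$.

Doing this for all the flowers, we obtain a closed ribbon graph. Denote its value under $F$ by
$\widetilde Z(X,K)$. Since the underlying $1$-manifold of each coupon consists of vertical strands, this value is a series
of $\lambda$-diagrams on one circle.

A different arrangement of the points in a tooth inserts a framed braid on these strands on one side of the coupon and
its inverse on the other. A different choice of parentheses in $V_a$ does the same with
associativity constraints. By Lemma~\ref{l-nat}, neither affects $\widetilde Z$.

\subsection{Independence of the disc system}\label{ss-discs}

\begin{lemma}\label{l-swap}
Let $\delta$ be a disc in the interior of $\Delta_y$. Let $\delta'$ be an embedded disc with the same boundary whose
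interior is disjoint from all the plates. Suppose that $K$ is transversal to both discs and misses their
boundary. Then replacing $\delta$ by $\delta'$ in $\Delta_y$ does not change $\widetilde Z$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the plate containing $\Delta_y$, let $i$ be the number of its flower, and let $\Pi'$ be the modified plate. The
sphere $\delta\cup\delta'$ divides $S^3$ into two balls. The connected set $\Pi\setminus\delta$ lies in
one of them; let $B$ be the other. Each of the remaining plates lies either inside $B$ or outside it.
Assume that $B$ is attached to $\Pi$ from above; the other case is symmetric.

The union of $B$ and a thin collar above $\Pi'$ is a box whose bottom is $\Pi$ and whose top is parallel
to $\Pi'$. Over the teeth other than $\Delta_y$, the box contains only vertical strands. Over $\Delta_y$, it contains a
ribbon graph $T$ formed by arcs of $K$ and by the coupons of the plates lying in $B$. The
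ribbon graphs associated to the two disc systems coincide outside this box. In one of them the coupon $\tau^i$ is at the bottom
of the box, and in the other it is at the top. Their values agree by Lemma~\ref{l-nat} applied to $E=F(T)$.
\end{proof}

\begin{st}\label{p-inv}
The series $\widetilde Z(X,K)$ does not depend on the disc system.
\end{st}

\begin{proof}
Let $\{\Delta_y\}$ and $\{\Delta'_y\}$ be two disc systems transversal to $K$. The discs $\Delta_y$ and
$\Delta'_y$ induce the zero framing on their common boundary, and their normal directions agree along the core.
Hence, after an isotopy supported near $X$ and away from $K$, they coincide in a collar of the boundary.
Perturb the second system so that outside these collars the two systems meet transversally, in circles disjoint from $K$.
Neither operation changes the isotopy class of the ribbon graph.

If there are intersection circles, take one that is innermost in the second system. It bounds a disc
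$\delta'$ there, whose interior misses the plates of the first system, and it bounds a disc $\delta$ in some
$\Delta_y$. Replace a slightly enlarged $\delta$ by a parallel copy of $\delta'$ lying on the
appropriate side. The result is a disc system having fewer intersection circles with the second one.
By Lemma~\ref{l-swap}, it gives the same $\widetilde Z$.

After finitely many steps no circles remain. We then replace $\Delta_y$ by $\Delta'_y$ outside the
collar, one petal at a time, using Lemma~\ref{l-swap} again.
\end{proof}

An ambient isotopy of the pair carries the marking and the discs along with it. Consequently, $\widetilde Z$ is an
isotopy invariant of marked pairs, and the following definition gives an invariant.

\begin{defn}
The \emph{universal invariant} $Z=\sum_nZ_n$, where $Z_n(X,K)\in\cA_n(\lambda)$, is the average of
the classes of $\widetilde Z(X,K)$ over all markings of $X$.
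\end{defn}

\section{Calculation of the universal invariant on singular knots}\label{s-calc}

\subsection{The leading term}

Consider ribbon graphs with coupons $\tau^i$. We regard their strands as continuing through the coupons.
For an arc $j$ of a diagram, let $\varepsilon_j$ be the operator that kills the diagrams having a leg on $j$ and
fixes the other diagrams. It respects the relations, since in~(\ref{e-rel}) the free leg is always on the same component as another leg.

\begin{lemma}\label{l-F}
The functor $F$ has the following properties.
\begin{enumerate}
\item The chord-free part of $F(T)$ is the underlying $1$-manifold of $T$ with the series~(\ref{e-exp})
placed at each passage through a coupon.
\item Let $T$ be a tangle without coupons having $a$ double and twist points. Then all the terms of $F(T)$ have at least $a$ chords. If
there are no twist points, then the term with $a$ chords is the chord diagram of $T$.
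\item Let $j$ be an arc of $T$ whose ends are adjacent and enclosed in a pair of parentheses. Let
$T'$ be obtained by deleting $j$ and joining its ends by a small arc near the boundary, with any framing. Then
$F(T')=\kappa_j\varepsilon_jF(T)$, where $\kappa_j$ inserts on $j$ a series of chord diagrams with constant term $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first property holds because, modulo chords, the ribbon structure is the symmetric one. The second follows from
$e^{t/2}-e^{-t/2}=t+\cdots$ and from the fact that the twist has constant term $1$.

For the third, observe that the braidings, the associativity constraints, and the coupons are series in legs put on objects.
Discarding the legs on a strand turns each of them into the corresponding morphism for the objects with
this strand omitted. Twists and duality morphisms involve only their own strand. Hence $\varepsilon_jF(T)$,
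with the arc $j$ erased, is the value of $F$ on $T$ with $j$ deleted. Adding the small arc amounts to
inserting a morphism from the unit object. By naturality, the associativity constraints contribute nothing to this insertion.
The morphism itself is an arc carrying a series of chord diagrams with constant term $1$.
\end{proof}

\begin{st}\label{p-lead}
If $K$ is a singular knot of order $n$, then $Z_s(X,K)=0$ for $s<n$. If, in addition, $K$ has no twist points, then
\begin{equation}\label{e-lead}
Z_n(X,K)=D(K)+(\text{\rm diagrams with more chords than $D(K)$}).
\end{equation}
\end{st}

\begin{proof}
It suffices to prove this for $\widetilde Z$ and a fixed marking. Let $K$ have $a$ double and twist points and
$b$ petal points. Choose a generic disc system. Near the $j$th petal point, one resolution of $K$ meets the
corresponding disc once, with a sign $\eta_j$, and the other misses it. We call them the \emph{inner} and the \emph{outer}
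resolutions. Then
$$
(\text{positive resolution})-(\text{negative resolution})=\eta_j\,(\text{inner}-\text{outer}).
$$

Slide all the other intersection points of $K$ with the discs towards the petals, along disjoint paths in the discs.
Take the inner resolution at every petal point. Each passage through a disc is now the band sum of a
strand passing outside the plate with a small meridian of a petal. These meridians lie in disjoint small
discs transversal to the petals.

Join the plates by arcs in a tree-like way. Let $B$ be a regular neighbourhood of the union of the plates, these
arcs, and the meridian discs. It is a ball. We choose it so that it meets the knot only in the meridians and the
adjacent parts of the bands. The ribbon graph then splits into a part $T_{\rm in}$ inside $B$ and a part
$T_{\rm out}$ outside. The first contains all the coupons and has one arc for each passage through a disc.
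The second contains all the double and twist points. Arrange the endpoints on $\partial B$ in a row, with the two ends of each arc
of $T_{\rm in}$ adjacent and enclosed in parentheses.

Passing to the outer resolution at the $j$th petal point pulls the corresponding arc off the petal. The arc can then be retracted
along its meridian disc and its band to a small arc near $\partial B$, without meeting the other arcs. By
Lemma~\ref{l-F}(3),
\begin{equation}\label{e-prod}
\widetilde Z(X,K)=F(T_{\rm out})\circ\prod_{j=1}^b\eta_j(1-\kappa_j\varepsilon_j)\,F(T_{\rm in}).
\end{equation}
Every diagram in the image of $1-\kappa_j\varepsilon_j$ has a leg on the arc $j$, and the operators for the other arcs
do not remove this leg. The second factor in~(\ref{e-prod}) therefore has order at least $b$. By Lemma~\ref{l-F}(2), the first factor has at
least $a$ chords. This proves the first assertion, since $n=2a+b$.

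Suppose that there are no twist points. A term of~(\ref{e-prod}) with exactly $a$ chords is the product of the chord diagram of
$T_{\rm out}$ and a chord-free term of the second factor. The latter has order $b$ only if it has one
leg on each of the $b$ distinguished arcs and no other legs. By Lemma~\ref{l-F}(1) and~(\ref{e-exp}), this term
has coefficient $\prod_j\eta_j^2=1$, and each of its legs is labelled by the corresponding petal. The product is $D(K)$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{MainThm}.}
By Lemma~\ref{l-symb} and Proposition~\ref{p-rel}, the symbol is a linear mapping
$\cV_n(\lambda)\to\cA_n(\lambda)^*$. By Lemma~\ref{l-ker}, its kernel is $\cV_{n-1}(\lambda)$.

Proposition~\ref{p-lead} shows that $Z_n$ is an invariant of order at most $n$ with values in $\cA_n(\lambda)$.
By Section~\ref{s-symb}, its symbol is a linear operator $S\colon\cA_n(\lambda)\to\cA_n(\lambda)$.
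The space $\cA_n(\lambda)$ is graded by the number of chords, and by~(\ref{e-lead}) the operator $S$ is unitriangular with respect
to this grading. Hence it is invertible. For $w\in\cA_n(\lambda)^*$, the invariant $w\circ S^{-1}\circ Z_n$ has
order at most $n$ and symbol $w$.\hfill$\square$

\medskip
It follows by induction on $n$ that every invariant in $\cV_n(\lambda)$ is a linear function of $Z_0,\dots,Z_n$.

\subsection{Arbitrary coefficients}

\noindent\textbf{Proof of Theorem~\ref{IntThm}.}
Necessity was proved in Section~\ref{s-symb}. For sufficiency, define the category $\cD$ over $\BZ$, using only
finite combinations of diagrams without chords. It is symmetric, so it is a ribbon category with trivial twist, and no associator is needed.
Colour the coupons by $\tau^i_{(1,\dots,1)}$ instead of $\tau^i$. Lemmas~\ref{l-slide} and~\ref{l-nat}
hold for these transformations with the same proofs. Section~\ref{ss-discs} uses nothing else about the colours, so
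the value of the ribbon graph is an invariant of marked pairs. This value is
$$
\sum_{\mathbf p}\Bigl(\prod_y\eta(p_y)\Bigr)\,D_{\mathbf p},
$$
where $D_{\mathbf p}$ is the simple diagram with legs at the points $p_y$. It is taken modulo integer combinations of the
relations $\partial_{x,e}D$. A generalized weight system vanishes on these relations and does not depend on the marking. Thus~(\ref{e-int}) is an invariant.

The formula is insensitive to self-crossings of $K$ and to the framing, so $f_w$ vanishes if there is a double or a twist point.
Taking the difference at a petal point on $y$ keeps only those terms in which $p_y$ is the new intersection point, and cancels
the sign $\eta(p_y)$. Hence $f_w$ vanishes if some petal carries two singular points. A singular knot of order greater than $m$ is of one of these
two kinds. If each petal carries exactly one singular point and there are no others, then a single term survives, and it equals $w(D(K))$.\hfill$\square$

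\subsection{Examples}

The invariants obtained in this way are far from trivial: they detect whether the knot is homotopically entangled with the bouquet.

\begin{st}
The knot $K$ is null-homotopic in $S^3\setminus X$ if and only if the chord-free part of $Z_n(X,K)$
vanishes for all $n\ge1$.
\end{st}

\begin{proof}
The group $\pi_1(S^3\setminus X)$ is freely generated by meridians $g_y$ of the petals. The passages of $K$ through the discs spell a
cyclic word $u(g_y)$ representing $K$. By Lemma~\ref{l-F}(1), the chord-free part of $\widetilde Z$ is obtained from $u$ by substituting
the series~(\ref{e-exp}) for $g_y^{\eta}$. It equals $1$ if $u$ is trivial.

Conversely, let $u$ be nontrivial. Choose $A_y\in\mathfrak{su}(2)$ such that the matrices $e^{A_y}$ freely generate a subgroup of $SU(2)$.
Given $U_1,\dots,U_r\in SU(2)$, assign the matrix $U_iA_yU_i^{-1}$ to each leg labelled by a petal $y$ of the $i$th flower. For a chord-free
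diagram $D$, take the real part of the trace of the product of these matrices along the circle, and integrate it over $SU(2)^r$ with respect to the Haar probability measure.
Let $w(D)$ be the average of the result over the $G_\lambda$-orbit of $D$. On diagrams with chords, set $w=0$.

If $e$ is the $i$th flower and $M$ is the matrix of a free leg $x\notin e$, then the integrand for $\partial_{x,e}D$ is a derivative along the flow
$U_i\mapsto e^{sM}U_i$. Since $M$ does not depend on $U_i$, the integral vanishes. Thus $w\in\cA_n(\lambda)^*$ for each $n$.
The series $\sum_nw(Z_n(X,K))$ converges to the average of
$\operatorname{Re}\operatorname{tr}u(U_ie^{A_y}U_i^{-1})$ over the $U_i$ and the markings. This continuous function is at most $2$, and it is less than $2$ at
$U_1=\dots=U_r=1$. As $w(Z_0)=2$, some $w(Z_n)$ with $n\ge1$ is nonzero.
\end{proof}

\begin{rem}
The $\gl$- and $\so$-weight systems on permutations are generalized weight systems by~\cite{KKLS}. By
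Corollary~\ref{MainCor} and Theorem~\ref{IntThm}, they are symbols, and~(\ref{e-int}) is an explicit invariant for each of them.
\end{rem}

\begin{rem}
The following observation is not used above, but it relates our picture to~\cite{Z}. In the standard representations of the Reflection Equation algebra, the
matrix $M$ of generators acts as the monodromy of a strand around a knot. The matrix $L=(1-M)/(q-q^{-1})$, through which the quantum
$\gl$-weight system is defined, is then a normalized difference of the two resolutions of a point where the strand meets the knot.
Thus the quantum weight system is an exact value of an invariant on a singular link rather than a symbol. From this point of view, the failure of the
$4$-term relations for it observed in~\cite{Z} is to be expected.
\end{rem}

\end{document}
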